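\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{CP}{The Circulant Core Problem}

\begin{document}

\title{Hadamard Matrices with Circulant Core \emph{via} the $\beta$-Invariant, and Large Families without a Border}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a complex Hadamard matrix of order $n+1$ obtained by bordering a circulant matrix with ones. Nicoara and Worley proved that there are finitely many such $H$ when $n$ is prime. We prove this for every $n$, and for cores developed over any finite abelian group or lying in any commutative association scheme. For a group, the number of complex solutions of the defining equations, with multiplicity, is the $\beta$-invariant of a matroid built from the character table. It is at most $\binom{2n-2}{n-1}$, with equality exactly when $n$ is prime. We also show that circulant Hadamard matrices without a border have more parameters than the classical constructions give. If $m^2$ is the largest square dividing $n$, those constructions give $m-1$ parameters. We obtain four parameters for $n=48$, where $m=4$, and at least $m\exp(c\log n/\log\log n)$ parameters for infinitely many $n$.
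\end{abstract}

\section{Motivation and Introduction}\label{Intro}

Let $\ZZ_n$ be the cyclic group of order $n$. A function $f:\ZZ_n\to\CC$ is \emph{biunimodular} if both $f$ and its unitary Fourier transform have absolute value one everywhere. Equivalently, the circulant matrix $(f(a-b))$ is a \emph{complex Hadamard matrix}: its entries have absolute value one and its rows are orthogonal. In signal design these functions are called CAZAC sequences. Write $\cB_n$ for the set of those with $f(0)=1$.

The size of $\cB_n$ depends on the factorization of $n$. Haagerup \cite{Haag} proved that $\cB_n$ is finite when $n$ is prime. On the other hand, if $n=m^2\ell$ with $\ell$ squarefree, then $\cB_n$ contains a torus of dimension $m-1$, by the constructions of Backelin \cite{Back} and of Bj\"orck and Saffari \cite{BS}. Bj\"orck and Saffari conjectured that $\cB_n$ is finite whenever $n$ is squarefree; see \cite{FR} for a survey.

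There is a second classical way to build a Hadamard matrix from a circulant matrix $C$, which is to add a border:
$$H=\begin{pmatrix}1&\mathbf 1^T\\ \mathbf 1&C\end{pmatrix}.$$
The matrix $C$ is called the \emph{core} of $H$. Up to equivalence, the Fourier matrices of prime order and the Sylvester matrices have circulant cores; for further examples see \cite{Szo}. Nicoara and Worley \cite{NW} proved that there are finitely many complex Hadamard matrices with a circulant core of any given prime order. Their theorem leaves the following question open.

\begin{CP}
For which composite $n$ are there only finitely many complex Hadamard matrices with a circulant core of order $n$?
\end{CP}

The proofs in \cite{Haag} and \cite{NW} both come down to Chebotar\"ev's theorem that the Fourier matrix of prime order has no vanishing minors \cite{SL}. The finiteness theorem of Hopkins and Nicoar\u a \cite{HN} takes the absence of vanishing minors as a hypothesis. This property fails in every composite order, and Zhou \cite{Zhou} has shown that Haagerup's reduction is inconclusive in every composite order as well. By analogy with $\cB_n$, one might expect continuous families of cores as soon as $n$ has a square factor. We will see that there are none.

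It costs nothing to replace $\ZZ_n$ by a finite abelian group $A$ of order $n\geq 2$. The bordered matrix with core $(f(a-b))_{a,b\in A}$ is Hadamard if and only if $|f|=1$ and
\begin{equation}\label{core}
\sum_{a\in A}f(a)=-1,\qquad \sum_{a\in A}\frac{f(a+b)}{f(a)}=-1\quad\text{for all } b\neq 0.
\end{equation}
Let $X_A\subset(\CC^*)^A$ be the scheme defined by (\ref{core}). Let $M_A$ be the matroid of the columns of the $n\times 2n$ matrix $(I\mid F)$, where $F$ is the character table of $A$. Crapo's invariant $\beta$ is recalled in section \ref{Prelim}.

\begin{MT}
For every finite abelian group $A$ of order $n\geq2$, the scheme $X_A$ is finite, of length $\beta(M_A)$. We have $\beta(M_A)\leq\binom{2n-2}{n-1}$, with equality if and only if $n$ is prime. In particular, for every $n\ge 2$, at most $\binom{2n-2}{n-1}$ complex Hadamard matrices have a circulant core of order $n$.
\end{MT}

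Since $X_A$ is defined over $\QQ$, it follows that the entries of any such matrix generate a number field of degree at most $\binom{2n-2}{n-1}$.

Here is the strategy. The equations (\ref{core}) prescribe the coordinatewise product $z$ of a vector in a fixed linear space $L$ and a vector in $L^\perp$. A curve of solutions would have to go to infinity, and this would force a proper subsum of the coordinates of $z$ to vanish. That implication is a familiar one in the study of critical points on hyperplane complements \cite{CDFV,SV}, and it needs no information about minors. Our observation is that the border excludes every such subsum, because $n$ and $n+1$ are coprime. The count then comes from the degree of a proper map, as it does in \cite{Haag}.

Without the border there are many vanishing subsums. The families of \cite{Back,BS}, like those of Popovi\'c \cite{Pop} and Mow \cite{Mow}, use them to split a function into $m$ parts whose phases can be varied independently. It is natural to ask whether the resulting bound $\dim\cB_n\geq m-1$ is always sharp. Our second result is that it is not, even up to a constant factor.

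\begin{theorem}\label{Families}
Write $n=m^2\ell$ with $\ell$ squarefree.
\begin{enumerate}
\item[(a)] Let $q$ be an odd prime dividing $\ell$, and suppose that $q+1$ divides $m$ and is coprime to $\ell$. Then $\cB_n$ contains a torus of dimension $m+\frac{m}{q+1}-1$. In particular, $\dim\cB_{48}\geq4$.
\item[(b)] There is a constant $c>0$ such that, for infinitely many $n$, the set $\cB_n$ contains a torus of dimension at least $m\exp(c\log n/\log\log n)$.
\end{enumerate}
\end{theorem}

All of these examples have $m>1$. We do not decide whether $\cB_n$ is finite for squarefree $n$.

We end with some notation. The Fourier transform on $A$ is $\hat f(\chi)=|A|^{-1/2}\sum_a f(a)\chi(a)$ for $\chi\in\hat A$. We put $e(x)=\exp(2\pi i x)$ and identify $\xi\in\ZZ_n$ with the character $x\mapsto e(x\xi/n)$. On a product of cyclic groups we make this identification in each factor. The \emph{spectrum} of $f$ is the support of $\hat f$, and $\delta_a$ is the indicator function of $\{a\}$. For a subspace $L\subset\CC^N$, the space $L^\perp$ is taken with respect to the bilinear form $\sum x_iy_i$. A reader interested only in finiteness needs no matroid theory.

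\section{Geometric Preliminaries}\label{Prelim}

Let $M$ be a matroid on $N\geq2$ elements. Its $\beta$-invariant \cite{Crapo} is $0$ if $M$ has a loop or a coloop, and is $1$ if $M$ is uniform of rank $1$ or $N-1$. In all other cases $\beta(M)=\beta(M\setminus i)+\beta(M/i)$ for every element $i$. We will need the following standard bound.

\begin{lemma}\label{BetaBound}
If $M$ has rank $r$, where $1\leq r\leq N-1$, then $\beta(M)\leq\binom{N-2}{r-1}$. Equality holds if and only if $M$ is uniform.
\end{lemma}

\begin{proof}
If $M$ has a loop or a coloop, then $M$ is not uniform and $\beta(M)=0$. Suppose it has neither. If $r$ is $1$ or $N-1$, then $M$ is uniform and both sides equal $1$. Otherwise, induction on $N$ gives
$$\beta(M)\leq\binom{N-3}{r-1}+\binom{N-3}{r-2}=\binom{N-2}{r-1}.$$
Equality holds exactly when $M\setminus i$ and $M/i$ are both uniform, that is, when every $r$-element set is a basis of $M$.
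\end{proof}

Now let $L\subset\CC^N$ be a subspace such that neither $L$ nor $L^\perp$ lies in a coordinate hyperplane. Let $M(L)$ be the column matroid of a matrix with row span $L$. Let $U\subset\PP(L)\times\PP(L^\perp)$ be the open set where no coordinate vanishes; it is a smooth affine variety of dimension $N-2$. Let $Z\subset\PP^{N-1}$ be the hyperplane $\sum z_i=0$, and define
$$\mu:U\to Z,\qquad \mu(x,y)=(x_1y_1:\cdots:x_Ny_N).$$

\begin{theorem}[Orlik--Terao \cite{OT}; Speyer \cite{Spe}]\label{Degree}
The general fiber of $\mu$ consists of $\beta(M(L))$ points.
\end{theorem}

For the result in this form, see sections 5 and 6 of \cite{Spe}. The fiber over $z$ is also the set of critical points of $\prod x_i^{z_i}$ on the complement of the coordinate hyperplanes in $\PP(L)$. In that language the count is due to Varchenko \cite{Var} for real $L$, and to Orlik and Terao in general.

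\section{Construction of $L_A$ and summary of results}\label{Summary}

Index the coordinates of $\CC^{2n}$ by $A\sqcup\hat A$, and let
$$L_A=\{(f,\hat f): f\in\CC^A\}.$$
Then $M(L_A)=M_A$. Parseval's identity $\sum_a f(a)g(a)=\sum_\chi\hat f(\chi)\hat g(\bar\chi)$ shows that $L_A^\perp$ consists of the vectors with coordinates $g(a)$ and $-\hat g(\bar\chi)$, for $g\in\CC^A$. Neither space lies in a coordinate hyperplane. Define a vector $z^A$ by
$$z^A_a=1\quad(a\in A),\qquad z^A_{\chi_0}=-\frac1n,\qquad z^A_\chi=-\frac{n+1}{n}\quad(\chi\neq\chi_0),$$
where $\chi_0$ is the trivial character. Its coordinates sum to zero.

Call a point $z\in Z$ \emph{nonresonant} if $\sum_{i\in S}z_i\neq0$ for every nonempty proper set $S$ of coordinates. The nonresonant points form a dense open subset $Z^*\subset Z$. We will deduce the Main Theorem from three propositions.

\begin{prop}\label{Fiber}
For $L=L_A$, the scheme theoretic fiber $\mu^{-1}(z^A)$ is isomorphic to $X_A$.
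\end{prop}

\begin{prop}\label{Nonres}
The point $z^A$ is nonresonant.
\end{prop}

\begin{prop}\label{Proper}
For any $L$ as in section \ref{Prelim} and any $z\in Z^*$, the fiber $\mu^{-1}(z)$ is finite, of length $\beta(M(L))$.
\end{prop}

Granting these, $X_A$ is finite of length $\beta(M_A)$. By lemma \ref{BetaBound}, this length is at most $\binom{2n-2}{n-1}$, with equality exactly when $M_A$ is uniform. This in turn means that no square minor of the character table vanishes. For prime $n$ that is Chebotar\"ev's theorem. For composite $n$, choose a subgroup $0\neq B\subsetneq A$. Two elements of $B$ and two characters trivial on $B$ give a $2\times2$ submatrix of ones. This proves the Main Theorem. \qed

\medskip
The three propositions are proved in section \ref{Proofs}. Section \ref{Other} applies the same argument to association schemes and to weighing matrices. In section \ref{Pieces} we set up a way of assembling biunimodular functions, and in section \ref{FamProof} we use it to prove theorem \ref{Families}. Examples and questions follow. Two character sum computations are deferred to the appendix.

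\section{Proofs of propositions \ref{Fiber}, \ref{Nonres} and \ref{Proper}}\label{Proofs}

\begin{proof}[Proof of proposition \ref{Fiber}]
All coordinates are invertible on $U$. We may therefore represent a point of $U$ uniquely by a pair $(f,g)$ with $\sum f(a)=-1$ and $f(0)g(0)=1$. With this normalization, the fiber is cut out by
$$f(a)g(a)=1\quad(a\in A),\qquad \hat f(\chi)\hat g(\bar\chi)=-z^A_\chi\quad(\chi\in\hat A).$$
These equations already force all coordinates to be invertible. The first set lets us eliminate $g$. Put $R(b)=\sum_a f(a+b)/f(a)$, so that $R(0)=n$. Then
\begin{equation}\label{WK}
\hat f(\chi)\hat g(\bar\chi)=\frac1n\sum_{b\in A}\chi(b)R(b).
\end{equation}
If $R(b)=-1$ for all $b\neq0$, the right side is $-z^A_\chi$. Since the character table is invertible, the second set of equations generates the same ideal as the equations $R(b)=-1$ for $b\neq 0$. Together with $\sum f(a)=-1$, these are the equations (\ref{core}).
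\end{proof}

\begin{proof}[Proof of proposition \ref{Nonres}]
Suppose the coordinates of $z^A$ in a set $S$ sum to zero. The same is true of the complement of $S$, so we may assume $\chi_0\notin S$. If $S$ contains $i$ elements of $A$ and $j$ characters, then
$$in=j(n+1),\qquad 0\leq j\leq n-1.$$
Thus $n$ divides $j$. Hence $i=j=0$ and $S$ is empty.
\end{proof}

\begin{proof}[Proof of proposition \ref{Proper}]
We claim that $\mu^{-1}(Z^*)\to Z^*$ is proper. For complex varieties it is enough to check the valuative criterion over $K=\CC((t))$. So take $x\in L\otimes K$ and $y\in L^\perp\otimes K$, with no coordinate zero, such that $\mu(x,y)$ has a limit in $Z^*$ as $t\to0$. Rescale $x$ so that the least order of its coordinates is $0$. Then rescale $y$ so that the same holds for the products $z_i=x_iy_i$. A nonresonant point has no zero coordinate, so every $z_i$ is a unit of $\CC[[t]]$.

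Let $S$ be the nonempty set of $i$ for which $x_i$ is a unit. Because $L$ is defined over $\CC$, the constant vector $x(0)$ lies in $L$, and its support is $S$. Pairing it with $y$ gives
$$\sum_{i\in S}x_i(0)\,y_i=0.$$
For $i\in S$, the element $y_i=z_i/x_i$ is a unit. We may therefore set $t=0$, and we obtain $\sum_{i\in S}z_i(0)=0$. By nonresonance, $S$ contains every coordinate. So all the $x_i$ and $y_i$ are units, and $(x,y)$ has a limit in $\mu^{-1}(Z^*)$. This proves the claim.

The morphism $\mu$ is affine because $U$ is affine, so it is finite over $Z^*$. If $\mu^{-1}(Z^*)$ is empty, then $\beta(M(L))=0$ by theorem \ref{Degree}, and we are done. Otherwise we have a finite morphism between smooth irreducible varieties of the same dimension. Such a morphism is flat, so all its fibers have the same length. In characteristic zero the general fiber is reduced, and theorem \ref{Degree} gives its length.
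\end{proof}

\section{Other cores and other autocorrelations}\label{Other}

The finiteness argument makes little use of the group. Let $J$ be the $n\times n$ matrix of ones, where $n\geq 2$.

\begin{prop}\label{Scheme}
Let $\cA$ be a commutative algebra of $n\times n$ matrices which contains $I$ and $J$ and is closed under conjugate transpose. Suppose that every member of $\cA$ has constant diagonal, and let $\dim\cA=d+1$. Then at most $\binom{n+d-1}{d}$ complex Hadamard matrices of order $n+1$ have their core in $\cA$.
\end{prop}

This applies to the Bose--Mesner algebra of every commutative association scheme. For strongly regular graphs, such matrices were studied by Ikuta and Munemasa \cite{IM}.

\begin{proof}
Let $E_0=J/n,E_1,\dots,E_d$ be the primitive idempotents of $\cA$, and let $m_k$ be the rank of $E_k$. The diagonal entries of $E_k$ equal $m_k/n$. Write $C=\sum\lambda_k(C)E_k$ for $C\in\cA$, and define vectors in $\CC^{n+d+1}$ by
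$$x(C)=\big((C_{1j})_j,\ (\lambda_k(C))_k\big),\qquad y(D)=\big((D_{j1})_j,\ (-m_k\lambda_k(D)/n)_k\big).$$
Computing $(CD)_{11}$ in two ways shows that $x(C)$ and $y(D)$ are orthogonal for all $C,D\in\cA$. Put $L=x(\cA)$, a space of dimension $d+1$.

If $C$ is a core, then $CC^*=(n+1)I-J$. So the coordinatewise product of $x(C)$ and $y(C^*)$ is
$$z=\Big(1,\dots,1,\ -\frac1n,\ -\frac{(n+1)m_1}{n},\dots,-\frac{(n+1)m_d}{n}\Big).$$
In particular, if a core exists, then neither $L$ nor $L^\perp$ lies in a coordinate hyperplane. Since $m_1+\cdots+m_d=n-1$, the proof of proposition \ref{Nonres} shows that $z$ is nonresonant. A core has $\lambda_0(C)=-1$, so it is determined by its image in $\PP(L)$. Now apply proposition \ref{Proper} and lemma \ref{BetaBound}.
\end{proof}

\begin{prop}\label{Weighing}
Let $A$ be an abelian group of order $n\geq2$. Let $k$ and $\gamma$ be integers with $1\leq k\leq n$ and $\gcd(k-\gamma,n)=1$. Up to a scalar, there are finitely many $f:A\to\CC$ such that $|f|$ is the indicator function of a $k$-element set and $\sum_a f(a+b)\overline{f(a)}=\gamma$ for all $b\neq0$.
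\end{prop}

\begin{proof}
Fix the support $D$. Let $L\subset\CC^D\oplus\CC^{\hat A}$ consist of the vectors $(h|_D,\hat h)$ with $h$ supported in $D$. For $f$ as in the statement, Parseval's identity puts $(\bar f|_D,-\overline{\hat f})$ in $L^\perp$. By the computation in (\ref{WK}), the product of this vector with $(f|_D,\hat f)$ has coordinates $1$ on $D$, $-(k-\gamma+n\gamma)/n$ at $\chi_0$, and $-(k-\gamma)/n$ at the other characters. A vanishing subsum which avoids $\chi_0$ gives $in=j(k-\gamma)$ with $0\leq j\leq n-1$, so it is empty. Thus the product is nonresonant, and proposition \ref{Proper} applies.
\end{proof}

Taking $\gamma=0$, we see that there are finitely many circulant complex weighing matrices of order $n$ and weight $k$, up to a scalar, whenever $k$ is coprime to $n$. The case $k=n-1$ covers circulant complex conference matrices of every order.

\section{Decompositions into pieces}\label{Pieces}

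We now remove the border. The vector $z^A$ is replaced by $(1,\dots,1,-1,\dots,-1)$, so a subsum vanishes whenever it uses equally many group elements and characters. The following definition takes advantage of this.

A \emph{piece} on a finite abelian group $A$ is a nonzero function $g$ such that $|g|$ and $|\hat g|$ take only the values $0$ and $1$. A \emph{decomposition} of $A$ is a list of pieces $g_1,\dots,g_P$ whose supports partition $A$ and whose spectra partition $\hat A$. In this case $\sum t_ig_i$ is biunimodular whenever every $|t_i|=1$. So a decomposition of $\ZZ_n$ into $P$ pieces gives a torus of dimension $P-1$ in $\cB_n$.

We will use four simple facts.
\begin{itemize}
\item Tensor products of decompositions are decompositions.
\item Every $\ZZ_n$ has a decomposition with one piece, namely $e(x^2/n)$ for odd $n$ and $e(x^2/2n)$ for even $n$.
\item Translating $g$ and multiplying it by a character translate $|g|$ and $|\hat g|$ independently.
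\item On a product of cyclic groups, put $g^*=\overline{\hat g}$. Then $\widehat{g^*}=\bar g$, so passing from $g$ to $g^*$ exchanges $|g|$ and $|\hat g|$.
\end{itemize}

The next lemma is the mechanism behind the families of \cite{Back,BS,Pop}.

\begin{lemma}\label{Lift}
If $\ZZ_N$ has a decomposition into $P$ pieces, then $\ZZ_{d^2N}$ has a decomposition into $dP$ pieces.
\end{lemma}

\begin{proof}
For a piece $g$ on $\ZZ_N$, define $G(dj)=g(j\bmod N)$, and let $G$ vanish off the multiples of $d$. Then
$$\hat G(\xi)=\frac1{d\sqrt N}\sum_{j\bmod dN}g(j)\,e\Big(\frac{j\xi}{dN}\Big).$$
This equals $\hat g(\xi/d)$ if $d$ divides $\xi$, and is zero otherwise. We obtain $P$ pieces whose supports, and whose spectra, partition the multiples of $d$. For each $r=0,\dots,d-1$, translate both the supports and the spectra by $r$.
\end{proof}

For $R\subset\ZZ_m$, write $[R]$ for the set of elements of $\ZZ_{m^2}$ whose residue modulo $m$ lies in $R$. The case $N=1$ of the construction above gives, for each $r\in\ZZ_m$, a piece $u_r$ on $\ZZ_{m^2}$ whose support and spectrum are both $[r]$.

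To go further, we use functions whose support meets several residue classes. A \emph{conference function} on $\ZZ_s$ is a function $a$ such that $|a|$ is the indicator function of $\ZZ_s\setminus\{0\}$ and $|\hat a|$ is constant. By Parseval's identity the constant is $\sqrt{(s-1)/s}$. Lemma \ref{Conference} supplies conference functions when $s-1$ is an odd prime, and when $s$ is a prime congruent to $1$ modulo $4$.

\begin{lemma}\label{Block}
Let $s$ and $t$ be coprime divisors of $m$, and suppose that $\ZZ_s$ has a conference function. Let $R$ and $C$ be cosets in $\ZZ_m$ of the subgroups of orders $s$ and $t$ respectively. Let $R^\circ$ be $R$ with one point removed. Then there is a function $v$ on $\ZZ_{m^2}$ with
$$|v|=1_{[R^\circ]},\qquad |\hat v|=\sqrt{\frac{s-1}{t}}\;1_{[C]}.$$
In particular, if $s-1=t\ell$ and $z\in\ZZ_\ell$, then $v\otimes\delta_z$ is a piece on $\ZZ_{m^2}\times\ZZ_\ell$. Its support is $[R^\circ]\times\{z\}$ and its spectrum is $[C]\times\ZZ_\ell$.
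\end{lemma}

\begin{proof}
After translating, we may assume that $R$ and $C$ are subgroups and that the removed point is $0$. Let $a$ be a conference function on $\ZZ_s$ and $b$ a biunimodular function on $\ZZ_t$. Put $h=a\otimes b$, a function on $\ZZ_{st}\cong\ZZ_s\times\ZZ_t$. Then $|h(j)|=1$ unless $s$ divides $j$, in which case $h(j)=0$. Also $|\hat h|=\sqrt{(s-1)/s}$ everywhere.

For $j\in\ZZ_{ms}$ define $v(jm/s)=h(j\bmod st)$, and let $v$ vanish elsewhere. This makes sense because $st$ divides $ms$, and $|v|=1_{[R^\circ]}$. We have
$$\hat v(\xi)=\frac1m\sum_{j\bmod ms}h(j)\,e\Big(\frac{j\xi}{ms}\Big).$$
Since $h$ has period $st$, the sum vanishes unless $m/t$ divides $\xi$, that is, unless $\xi\in[C]$. For $\xi\in[C]$ we get $\hat v(\xi)=\sqrt{s/t}\;\hat h(\xi t/m)$, which has the required absolute value. The last assertion follows from $|\hat\delta_z|=\ell^{-1/2}$.
\end{proof}

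\section{Proof of theorem \ref{Families}}\label{FamProof}

\begin{proof}[Proof of part (a)]
Put $s=q+1$. We first decompose $\ZZ_{s^2}\times\ZZ_q$. Apply lemma \ref{Block} to $\ZZ_{s^2}$ with $t=1$, $R^\circ=\ZZ_s\setminus\{0\}$ and $C=\{0\}$, and put $g=v\otimes\delta_0$. Let $\chi$ be the Legendre symbol modulo $q$. It is a piece whose support and spectrum are $\ZZ_q\setminus\{0\}$. We have the following pieces.
$$\begin{array}{lll}
\text{piece}&\text{support}&\text{spectrum}\\ \hline
g&[R^\circ]\times\{0\}&[0]\times\ZZ_q\\
g^*&[0]\times\ZZ_q&[R^\circ]\times\{0\}\\
u_r\otimes\chi\quad(r\in R^\circ)&[r]\times(\ZZ_q\setminus\{0\})&[r]\times(\ZZ_q\setminus\{0\})
\end{array}$$
They form a decomposition of $\ZZ_{s^2q}$ into $q+2$ pieces.

The integer $\ell/q$ is coprime to $s^2q$. Tensoring with a biunimodular function on $\ZZ_{\ell/q}$ therefore decomposes $\ZZ_{s^2\ell}$ into $q+2$ pieces. Lemma \ref{Lift}, with $d=m/s$, now decomposes $\ZZ_n$ into $(q+2)m/(q+1)=m+m/(q+1)$ pieces.
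\end{proof}

In that proof, $g$ and $g^*$ filled the holes left by the Legendre symbol. For part (b) we replace the Legendre symbol by a large number of pieces, and fill the holes in a similar way.

\begin{prop}\label{Units}
Let $\ell$ be a product of $4k$ distinct primes, each at least $5$. Then there are $2^k$ pieces on $\ZZ_\ell$ whose supports, and whose spectra, partition the unit group $\ZZ_\ell^\times$.
\end{prop}

\begin{proof}
By taking tensor products we reduce to $k=1$. Let $p\geq5$ be a prime with Legendre symbol $\chi$. We extend multiplicative characters by zero at $0$. For a multiplicative character $\psi\notin\{1,\chi\}$ we have
$$\hat\psi=\gamma\,\bar\psi,\qquad \widehat{\psi\chi}=\gamma'\,\bar\psi\chi,$$
where $\gamma$ and $\gamma'$ are normalized Gauss sums, of absolute value one. Write $\gamma=e^{i(\lambda+\theta)}$ and $\gamma'=e^{i(\lambda-\theta)}$. By lemma \ref{Gauss} we can choose $\psi$ so that $\cos4\theta<0$, which means that $|\cos2\theta|<|\sin2\theta|$.

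For $\epsilon=\pm1$ put $w_\epsilon=(\psi+\epsilon\psi\chi)/2$. Then $|w_\epsilon|$ is the indicator function of $\{\chi=\epsilon\}$. Moreover $\hat w_\epsilon(0)=0$ and, for $\xi\neq 0$,
$$\hat w_\epsilon(\xi)=e^{i\lambda}\bar\psi(\xi)\cdot\begin{cases}\cos\theta&\text{if }\chi(\xi)=\epsilon,\\ i\sin\theta&\text{if }\chi(\xi)=-\epsilon.\end{cases}$$
Do the same for a second prime $p'$, obtaining $\chi'$, $\theta'$ and $w'_\epsilon$. Since $|\cot2\theta\cot2\theta'|<1$, there is a number $\tau$ with $|\tau|=1$ and $\re\tau=\cot2\theta\cot2\theta'$. On $\ZZ_p\times\ZZ_{p'}$ define
$$W_\epsilon=w_{1}\otimes w'_{\epsilon}+\tau\,w_{-1}\otimes w'_{-\epsilon}.$$
Then $|W_\epsilon|$ is the indicator function of $\{\chi\chi'=\epsilon\}$. The transform $\hat W_\epsilon$ vanishes off the units. At a unit, $|\hat W_\epsilon|^2$ is one of
$$|\cos\theta\cos\theta'-\tau\sin\theta\sin\theta'|^2,\qquad|\cos\theta\sin\theta'+\tau\sin\theta\cos\theta'|^2;$$
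here we use that $|\alpha+\tau\alpha'|=|\alpha'+\tau\alpha|$ for real $\alpha$ and $\alpha'$. These two numbers equal
$$\tfrac12\pm\tfrac12\big(\cos2\theta\cos2\theta'-\re\tau\,\sin2\theta\sin2\theta'\big)=\tfrac12.$$

Finally, construct $\tilde W_\epsilon$ in the same way from the remaining two primes, whose Legendre symbols we call $\tilde\chi$ and $\tilde\chi'$. The function $\sqrt2\,W_\epsilon\otimes\tilde W_\epsilon^*$ is a piece. Its support is the set of units with $\chi\chi'=\epsilon$, and its spectrum is the set of units with $\tilde\chi\tilde\chi'=\epsilon$. The two values of $\epsilon$ give the required pieces.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\ell$ be the product of the first $4k$ primes greater than $3$. Let $y_1,\dots,y_{2^k}$ be the pieces of proposition \ref{Units}. Let $s$ be the least prime with
$$s\equiv1+4\ell\pmod{4\ell^2},$$
and put $t=(s-1)/\ell$ and $m=2st$. Then $s\equiv1\pmod4$, so $\ZZ_s$ has a conference function. Since $t<s$, the integers $s$ and $t$ are coprime. Since $t\equiv4\pmod\ell$, $s>\ell$ and $\ell$ is odd, $m$ is coprime to $\ell$. Thus, for $n=m^2\ell$, we have $\ZZ_n\cong\ZZ_{m^2}\times\ZZ_\ell$.

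The even residues in $\ZZ_m$ form the subgroup of order $st$. They split into $t$ cosets $R_1,\dots,R_t$ of the subgroup of order $s$. Remove one point from each to obtain $R_j^\circ$, and let $E=\bigcup_j R_j^\circ$.

The odd residues split into $s$ cosets of the subgroup of order $t$. There are at most $t\ell<s$ pairs $(j,z)$ with $1\leq j\leq t$ and $z$ a nonunit of $\ZZ_\ell$. So we may assign distinct odd cosets $C_{j,z}$ to these pairs. Let $O$ be the union of the $C_{j,z}$.

Lemma \ref{Block} gives a piece $g_{j,z}$ with support $[R_j^\circ]\times\{z\}$ and spectrum $[C_{j,z}]\times\ZZ_\ell$. Let $b$ be a biunimodular function on $\ZZ_\ell$. In each row of the following table, the supports of the listed pieces partition the set in the second column, and their spectra partition the set in the third.
$$\begin{array}{lll}
\text{pieces}&\text{supports}&\text{spectra}\\ \hline
g_{j,z}&[E]\times(\ZZ_\ell\setminus\ZZ_\ell^\times)&[O]\times\ZZ_\ell\\
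g_{j,z}^*&[O]\times\ZZ_\ell&[E]\times(\ZZ_\ell\setminus\ZZ_\ell^\times)\\
u_r\otimes y_i\quad(r\in E,\ 1\le i\le 2^k)&[E]\times\ZZ_\ell^\times&[E]\times\ZZ_\ell^\times\\
u_r\otimes b\quad(r\notin E\cup O)&[\ZZ_m\setminus(E\cup O)]\times\ZZ_\ell&[\ZZ_m\setminus(E\cup O)]\times\ZZ_\ell
\end{array}$$
We therefore have a decomposition of $\ZZ_n$. The third row contains $2^kt(s-1)\geq2^km/3$ pieces and the first row is not empty. Hence $\cB_n$ contains a torus of dimension at least $2^km/3$.

By Linnik's theorem, the least prime in a reduced residue class modulo $Q\ge 2$ is at most $Q^{O(1)}$. So $n\leq\ell^{O(1)}$. By Chebyshev's estimate, $\log\ell=O(k\log k)$ as $k\to\infty$. It follows that $k\geq c'\log n/\log\log n$ for an absolute constant $c'>0$ and all large $k$. Letting $k\to\infty$ proves (b).
\end{proof}

\section{Examples}\label{Examples}

\textbf{Example:} Let $A=\ZZ_4$. Exactly four square minors of the character table vanish. They are the $2\times2$ minors whose rows, and whose columns, form a coset of $\{0,2\}$. The corresponding four nonbases of $M_A$ are circuit-hyperplanes, and relaxing a circuit-hyperplane raises $\beta$ by one. So $X_A$ has length $20-4=16$.

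We can list sixteen points. Eight of them are $f(j)=e(cg^j/5)$ with $1\leq c\leq4$ and $g\in\{2,3\}$. The other eight are the cyclic shifts of $-(\tau+3)^{-1}(\tau,1,1,1)$, where $\tau^2+3\tau+1=0$. The Main Theorem shows that the list is complete. Only the first eight points have $|f|=1$, so exactly eight complex Hadamard matrices have a circulant core of order $4$. By contrast, $\cB_4$ is infinite.

\medskip
\textbf{Example:} Multiplicities do occur. For $A=\ZZ_3$ the length is $6$. The last two equations in (\ref{core}) say that the three ratios $f(a+1)/f(a)$ are the roots of $T^3+T^2-T-1=(T-1)(T+1)^2$. So the points of $X_A$ are the three cyclic shifts of $(1,-1,-1)$, and each has multiplicity two.

\medskip
\textbf{Example:} We write out the smallest case of theorem \ref{Families}. Identify $\ZZ_{48}$ with $\ZZ_{16}\times\ZZ_3$, and let $\chi=(0,1,-1)$ on $\ZZ_3$. Let $a=(0,1,e(-1/8),i)$ on $\ZZ_4$. The four numbers $\sigma_k=\sum_j a(j)i^{jk}$ are $\pm(1+i)\pm e(-1/8)$. Each has absolute value $\sqrt3$, so $a$ is a conference function. For any $t_1,\dots,t_5$ of absolute value one, define
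$$f(r+4k,z)=\begin{cases}
t_r\,i^{-rk}\chi(z)&\text{if } r\neq0,\ z\neq0,\\
t_4\,a(r)&\text{if } r\neq0,\ z=0,\\
t_5\,\overline{\sigma_k}/\sqrt3&\text{if } r=0,
\end{cases}$$
where $0\leq r,k\leq3$. Then $f$ is biunimodular. The five pieces have supports of sizes $8$, $8$, $8$, $12$ and $12$. The classical construction has four pieces, each of size $12$.

\section{Further Questions and Speculations}

The Main Theorem bounds the number of circulant cores but does not produce any, since most points of $X_A$ need not have $|f|=1$.

\medskip
\textbf{Question:} Is there a complex Hadamard matrix with a circulant core of every order?

\medskip
The support and spectrum of a piece on $\ZZ_n$ have the same size, and the product of their sizes is at least $n$. So a decomposition has at most $\sqrt n$ pieces. This limits the method of section \ref{FamProof}, but it says nothing about other kinds of families.

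\medskip
\textbf{Question:} Is $\dim\cB_n\leq\sqrt n-1$ for all $n$? Can $\dim\cB_{m^2\ell}$ be unbounded when $m$ is fixed and $\ell$ runs over the squarefree integers?

\medskip
Proposition \ref{Units} gives arbitrarily large tori of functions on groups of squarefree order for which $|f|$ and $|\hat f|$ are both the indicator function of the units. In the proof of theorem \ref{Families}(b), the square factor serves to fill in the nonunits. We do not know how to do without it.

\section{Appendix: Two character sum lemmas}

The first lemma is known. The first construction goes back to Delsarte, Goethals and Seidel \cite{DGS} and Berman \cite{Ber}, and the second appears in work of Et-Taoui \cite{ET}. We include the proofs for convenience.

\begin{lemma}\label{Conference}
The group $\ZZ_s$ has a conference function if $s=q+1$ for an odd prime $q$, or if $s$ is a prime congruent to $1$ modulo $4$.
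\end{lemma}

\begin{proof}
In the first case, identify $\ZZ_s$ with $\FF_{q^2}^\times/\FF_q^\times$. Let $\chi$ be the Legendre symbol of $\FF_q$, and extend it to a character $\rho$ of $\FF_{q^2}^\times$. The function $a(x)=\chi(\Tr x)\bar\rho(x)$ descends to the quotient. It vanishes at exactly one point and has absolute value one elsewhere.

Let $\psi$ be a character of the quotient, and let $G(\chi)$ be the quadratic Gauss sum. Substituting $\chi(y)=G(\chi)^{-1}\sum_{\lambda\in\FF_q^\times}\chi(\lambda)e(\lambda y/q)$ and replacing $x$ by $x/\lambda$ gives
$$\sum_{x\in\FF_{q^2}^\times}a(x)\psi(x)=\frac{q-1}{G(\chi)}\sum_{x\in\FF_{q^2}^\times}(\bar\rho\psi)(x)\,e(\Tr x/q).$$
The character $\bar\rho\psi$ is nontrivial, so the last sum has absolute value $q$ for every $\psi$. Hence $|\hat a|$ is constant, and a translate of $a$ is a conference function.

In the second case, let $\chi$ be the Legendre symbol modulo $s$, so that $\hat\chi=\chi$. Choose $\varphi$ with $\cos^2\varphi=1/(s-1)$ and put $a=\cos\varphi\,(1-\delta_0)+i\sin\varphi\,\chi$. Then $\sqrt s\,\hat a(0)=(s-1)\cos\varphi$, while $\sqrt s\,\hat a(\xi)=-\cos\varphi+i\sqrt s\sin\varphi\,\chi(\xi)$ for $\xi\neq0$. All of these have squared absolute value $s-1$.
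\end{proof}

\begin{lemma}\label{Gauss}
Let $p\geq5$ be a prime with Legendre symbol $\chi$, and put $G(\psi)=\sum_{x\neq 0}\psi(x)e(x/p)$. There is a multiplicative character $\psi\notin\{1,\chi\}$ such that $\big(G(\psi)/G(\psi\chi)\big)^2$ has negative real part.
\end{lemma}

\begin{proof}
Put $J(\psi)=\sum_{x\neq0,1}\psi(x)\chi(1-x)$. By orthogonality of characters,
$$\sum_\psi J(\psi)^2=(p-1)\sum_{x\neq0,1}\chi(1-x)\chi(1-x^{-1})=(p-1)\sum_{x\neq0,1}\chi(-x)=-(p-1)\chi(-1).$$
We have $J(1)^2=J(\chi)^2=1$. For all other $\psi$ we have $G(\psi)/G(\psi\chi)=J(\psi)/G(\chi)$. Since $G(\chi)^2=\chi(-1)p$, it follows that
$$\sum_{\psi\notin\{1,\chi\}}\Big(\frac{G(\psi)}{G(\psi\chi)}\Big)^2=-\frac{p-1+2\chi(-1)}{p}<0.$$
So some term has negative real part.
\end{proof}

\end{document}
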